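\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Determinantal rings and Grassmannians modulo Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the top degree of a generic determinantal ring modulo a Frobenius power of its maximal ideal, for minors of any size in an $m\times n$ matrix with $m\le n$, in characteristic $p\geq 2n-2$. It follows that the diagonal $F$-threshold is the negative of the $a$-invariant, which was known for $2\times2$ minors and for maximal minors. We solve the same problem for the Pl\"ucker coordinate rings of all Grassmannians, in every positive characteristic.
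\end{abstract}

\maketitle

\section{Introduction}

The $F$-thresholds of a ring of positive characteristic compare ordinary powers of ideals with Frobenius powers \cite{HMTW}. They are hard to compute, even for rings that are otherwise well understood through standard monomial theory. In this paper, we compute the diagonal $F$-threshold for the two basic families of such rings: determinantal rings and coordinate rings of Grassmannians.

Let $\bk$ be an algebraically closed field of characteristic $p>0$, and let $R$ be a standard graded $\bk$-algebra with homogeneous maximal ideal $\fm$. For $q=p^e$, set
\[v_R(q)=\max\{d:(R/\fm^{[q]})_d\neq0\},\qquad c(R)=\lim_{q\to\infty}\frac{v_R(q)}{q}.\]
The limit exists \cite{DNP} and is called the \emph{diagonal $F$-threshold}. For the rings considered here it is at least $-a(R)$, where $a(R)$ is the $a$-invariant \cite[Theorem 4.9]{DN}. The difficulty lies in bounding it from above.

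Let $X$ be a generic $m\times n$ matrix with $m\le n$, and let $R=\bk[X]/I_{t+1}$, where $I_{t+1}$ is generated by the minors of size $t+1$. Then $-a(R)=tn$ \cite{BH}. For $t=1$ the ring is toric, and $c(R)=n$ \cite{CM}. For maximal minors, that is, $t=m-1$, Betti--Moscariello--Romeo--Singh conjectured that $c(R)=-a(R)$ and proved this for $m\le4$ \cite{BMRS}. Their conjecture was recently proved by Betti--Raicu--Romeo--Singh \cite{BRRS}, using a vanishing theorem for cohomology on projective space. To our knowledge, $c(R)$ has not been determined for any of the remaining ranks $2\le t\le m-2$. Our main result treats all ranks, excluding finitely many primes for each matrix size.

\begin{theorem}[\S\ref{subsec:det}]\label{thm:det}
Let $1\le t<m\le n$, let $R=\bk[X]/I_{t+1}$, and suppose $p\geq 2n-2$. Then
\[v_R(q)=tn(q-1)\quad\text{for every }q=p^e.\]
In particular, $c(R)=tn=-a(R)$.
\end{theorem}

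For Grassmannians, we need no assumption on the characteristic.

\begin{theorem}[\S\ref{subsec:gr}]\label{thm:gr}
Let $1\le t<n$, and let $R$ be the Pl\"ucker coordinate ring of $\mathrm{Gr}(t,n)$. For every $p$,
\[v_R(q)=n(q-1)\quad\text{for every }q=p^e.\]
In particular, $c(R)=n=-a(R)$. The same holds for every cominuscule variety in its minimal embedding, with $n$ replaced by the Fano index.
\end{theorem}

The Frobenius pushforwards of quadrics and of $\mathrm{Gr}(2,n)$ have been described explicitly \cite{Ach,RSV,Lyl}, which is finer information in those cases. We know of no earlier computation of $c(R)$ for $3\le t\le n-3$. The $F$-pure thresholds of these rings, which are different invariants, were computed by Fong \cite{Fon}.

A related problem is treated in the work of Casabella--Yu on $2\times n$ matrices in characteristic two \cite{CY}. They study a ring modulo Frobenius through the classical filtration by shapes of the original ring, and they decide by straightening which standard monomials become redundant in the quotient. We work with equivariant maps out of certain \emph{test modules}, built from the Steinberg module. These maps detect the quotient modulo Frobenius, lift to the polynomial ring, and obey a straightening rule (Proposition~\ref{prop:straighten}). We apply the rule after a Fourier transform in some rows of the matrix. The symmetry between rows and columns then shows that the extremal condition required by the rule always holds.

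\subsection{Simple quotients of truncated polynomial rings}

Let $S$ be the coordinate ring of $n\times n$ matrices, and let $\ol S=S/\fm^{[p]}$. As a $\GL_n$-representation, $\ol S$ is a tensor product of $n$ truncated symmetric algebras, and the composition factors of such products were determined by Donkin--Geranios \cite{DG}. Our problem depends on the simple quotients. For $p\geq2n-2$, we show in Theorem~\ref{thm:head} that every simple $(\GL_n\times\GL_n)$-quotient of $\ol S$ has the form $L(\mu)\boxtimes L(\mu)$, and that $\mu$ satisfies two inequalities at each index where it fails to be $p$-restricted. Theorem~\ref{thm:det} follows from these by convexity.

Several of our tools come from elsewhere. Tensoring a module and projecting to the Steinberg component is an established technique; see \cite{And,BNPS}. The highest weight of our module $B(\mu)$, and the bound $p\geq2n-2$, are familiar from Jantzen's work on injective modules and generic decomposition patterns \cite{Jan80}. The ring in \S\ref{subsec:complexes} defines a variety of complexes \cite{DS}, and our Fourier transform is a truncated form of the one used for the oscillator representation \cite{KV}.

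\subsection{Outline}
In \S\ref{sec:prelim}, we collect facts about good filtrations. In \S\ref{sec:test}, we construct the test modules, and in \S\ref{sec:straighten}, we prove the straightening rule and apply it to square matrices. In \S\ref{sec:main}, we prove the two main theorems and describe what remains open.

\subsection{Notation}
The following notation is used throughout.
\begin{itemize}
\item $\ol R=R/\fm^{[p]}$ for a standard graded algebra $R$
\item $L(\lambda),\nabla(\lambda),\Delta(\lambda)$ are the simple, dual Weyl, and Weyl modules of highest weight $\lambda$
\item $A^{[e]}$ is the $e$th Frobenius twist of a representation $A$
\item $U$ is the unipotent subgroup generated by the positive root subgroups, and $A^U_\lambda$ is the space of $U$-invariants of weight $\lambda$
\item $W=\bk^n$ is the standard representation of $\GL_n$, and $\rho=(n-1,\ldots,1,0)$
\item $|\lambda|_r=\lambda_1+\cdots+\lambda_r$, and $w_0\lambda=(\lambda_n,\ldots,\lambda_1)$
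\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $H$ be a connected reductive group with a weight $\rho$ such that $\langle\rho,\alpha^\vee\rangle=1$ for all simple roots $\alpha$. Representations are finite dimensional, or graded with finite dimensional components. A \emph{good filtration} is one with factors $\nabla(\lambda)$, and a \emph{Weyl filtration} is one with factors $\Delta(\lambda)$. Duality exchanges the two notions. We use the following standard facts \cite[II.4, II.5.6]{Jan}.

\begin{enumerate}
\item[(G1)] Having a good filtration is preserved by tensor products, direct summands, cokernels of injective maps, and restriction to Levi subgroups.
\item[(G2)] $\Ext^i_H(\Delta(\nu),\nabla(\lambda))$ is $\bk$ if $i=0$ and $\nu=\lambda$, and is zero otherwise. Also, $\Hom_H(\Delta(\lambda),A)=A^U_\lambda$ for every $A$.
\item[(G3)] The factors of a good filtration can be put in any order refining the dominance order, with the smaller weights as submodules. The same holds for a Weyl filtration, with the smaller weights as quotients.
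\item[(G4)] If $\lambda$ is dominant and $\langle\lambda+\rho,\beta^\vee\rangle\le p$ for all roots $\beta$, then $\nabla(\lambda)=L(\lambda)=\Delta(\lambda)$.
\end{enumerate}

\begin{lemma}\label{lem:onto}
Let $f:A\to A'$ be a map of modules with good filtrations. If $f$ is surjective on $U$-invariants, then it is surjective.
\end{lemma}

\begin{proof}
Arrange both filtrations in the same order as in (G3), and group equal factors. Since $\Hom_H(\nabla(\lambda),\nabla(\nu))=0$ unless $\nu\le\lambda$, the map $f$ respects these filtrations. The induced maps $\nabla(\lambda)\otimes A^U_\lambda\to\nabla(\lambda)\otimes (A')^U_\lambda$ on the factors are surjective.
\end{proof}

The next lemma allows us to work with a single power of Frobenius.

\begin{lemma}\label{lem:iterate}
Let $N\geq1$ be an integer. If $v_R(p)\le N(p-1)$, then $v_R(q)\le N(q-1)$ for all $q=p^e$.
\end{lemma}

\begin{proof}
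Write $R_j^{[p]}$ for the span of the $p$th powers of the elements of $R_j$. By assumption, $R_d=R_{d-p}R_1^{[p]}$ whenever $d>N(p-1)$. Let $d>N(q-1)$, and take $j$ minimal with $d-pj\le N(p-1)$. Then $R_d=R_{d-pj}R_j^{[p]}$ and $j>N(q/p-1)$. By induction on $e$, we have $R_j\subset\fm^{[q/p]}$, and so $R_d\subset\fm^{[q]}$.
\end{proof}

\subsection{The Steinberg component}

Fix $q=p^e$. Let $\St=L((q-1)\rho)$ be the Steinberg module, and let $H_e$ be the $e$th Frobenius kernel. For an $H$-module $A$, define the $H$-module $\Sigma(A)$ by
\[\Sigma(A)^{[e]}=\Hom_{H_e}(\St,A).\]
We use the following properties \cite[II.3.19, II.10.2, II.10.5]{Jan}; see also \cite{And}.

\begin{enumerate}
\item[(S1)] The functor $\Sigma$ is exact. For every $H$-module $K$,
\[\Sigma(A\otimes K^{[e]})=\Sigma(A)\otimes K,\qquad \Hom_H(\St\otimes K^{[e]},A)=\Hom_H(K,\Sigma(A)),\]
and $\St\otimes\Sigma(A)^{[e]}$ is a direct summand of $A$.
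\item[(S2)] For dominant $\xi$, we have $\St\otimes\nabla(\xi)^{[e]}=\nabla((q-1)\rho+q\xi)$, and likewise for $\Delta$.
\item[(S3)] $\Sigma(\nabla(\eta))$ is $\nabla(\xi)$ if $\eta=(q-1)\rho+q\xi$, and is zero if $\eta$ is not of this form. In particular, $\Sigma$ preserves good filtrations.
\end{enumerate}
We take $q=p$ in these definitions everywhere except in \S\ref{subsec:gr}.

\subsection{Levels}

Let $G=\GL_n$. Fix $0<r<n$, put $s=n-r$, and let $M=\GL_r\times\GL_s\subset G$. Write $W=W_1\oplus W_2$ accordingly. The \emph{level} of a weight $\nu$ is $|\nu|_r$. For a $G$-module $A$, let $A[a]$ be the sum of its weight spaces of level $a$. This is an $M$-module. We write $A^{\tp}$ for the nonzero $A[a]$ with $a$ largest, and we call this $a$ the \emph{top level} of $A$. Then $(A\otimes A')^{\tp}=A^{\tp}\otimes (A')^{\tp}$. By \cite[II.5.21]{Jan},
\begin{equation}\label{eq:top}
\nabla(\lambda)^{\tp}=\nabla_M(\lambda),\qquad \Delta(\lambda)^{\tp}=\Delta_M(\lambda),
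\end{equation}
both in level $|\lambda|_r$.

\begin{lemma}\label{lem:level}
Suppose $A$ has a good filtration in which every factor $\nabla(\lambda)$ satisfies $|\lambda|_r=a$. Suppose $B$ has a Weyl filtration and has top level at most $a$. Then restriction is a bijection
\[\Hom_G(B,A)\longrightarrow\Hom_M(B[a],A[a]).\]
In particular, $\Hom_G(B,A)=0$ if the top level of $B$ is less than $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:top}, the given filtrations induce a good filtration of $A[a]$ and a Weyl filtration of $B[a]$. By (G2), both sides are exact along these filtrations. We may therefore assume that $A=\nabla(\lambda)$ and $B=\Delta(\nu)$. Both sides vanish unless $\nu=\lambda$. In that case both are one dimensional, and a nonzero map is nonzero on the highest weight space.
\end{proof}

Let $Z$ be $W$ or $W^*$, so that $Z^{\tp}$ is $W_1$ or $W_2^*$, respectively. We identify $(Z^{\tp})^*$ with the part of $Z^*$ of lowest level.

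\begin{lemma}\label{lem:pieri}
Let $\xi$ be dominant with $\xi_r>\xi_{r+1}$. Then $\Delta(\xi)\otimes Z^*$ has a quotient $K$ with a Weyl filtration, such that the quotient map restricts to an isomorphism
\[\Delta_M(\xi)\otimes(Z^{\tp})^*\longrightarrow K^{\tp}.\]
\end{lemma}

\begin{proof}
By Pieri's rule, $\Delta(\xi)\otimes Z^*$ has a Weyl filtration with one factor $\Delta(\xi+\nu)$ for each weight $\nu$ of $Z^*$ such that $\xi+\nu$ is dominant. The weights of $(Z^{\tp})^*$ are the smallest weights of $Z^*$. By (G3), the factors coming from them form a quotient $K$. The top level of $K$ is the level of $\Delta_M(\xi)\otimes(Z^{\tp})^*$, so the displayed map is defined.

Since $\xi_r>\xi_{r+1}$, a weight $\xi+\nu$ is dominant for $G$ if and only if it is dominant for $M$. By \eqref{eq:top} and Pieri's rule for $M$, the two sides have the same dimension. It remains to prove surjectivity.

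Let $u$ be a highest weight vector of $\Delta(\xi)$, and let $z$ be a lowest weight vector of $Z^*$. Then $u\otimes z$ generates $u\otimes Z^*$ under $U$, and hence generates $\Delta(\xi)\otimes Z^*$ under $G$. Its image in $K$ lies in $K^{\tp}$, so it is killed by all operators that raise the level. By the triangular decomposition of the distribution algebra of $G$ relative to $M$, this image generates $K^{\tp}$ as an $M$-module.
\end{proof}

\section{Construction of test modules}\label{sec:test}

A ring modulo Frobenius usually has no good filtration, and its highest weight vectors need not lift to highest weight vectors of the original ring. In this section, we construct modules whose maps do lift.

\begin{definition}
A \emph{test module} for $H$ is a module $\St\otimes K^{[1]}\otimes T^*$, where $K$ has a Weyl filtration and $T$ has a good filtration.
\end{definition}

Every test module has a Weyl filtration, by (S2) and (G1).

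\begin{lemma}\label{lem:koszul}
Let $H$ be $G$ or $M$. Let $F$ be a direct sum of standard representations of the factors of $H$ and their duals, and let $P=\Sym F$. For a test module $B=\St\otimes K^{[1]}\otimes T^*$, the module $\Sigma(\ol P\otimes T)$ has a good filtration, and the sequence
\[\Hom_H(B,P\otimes F^{[1]})\longrightarrow\Hom_H(B,P)\longrightarrow\Hom_H(B,\ol P)\longrightarrow0\]
is exact.
\end{lemma}

\begin{proof}
The Koszul complex on the $p$th powers of the variables is a finite equivariant resolution of $\ol P$, with terms $P\otimes(\bigwedge^iF)^{[1]}$. Tensor it with $T$ and apply $\Sigma$. By (S1), we obtain a finite resolution of $\Sigma(\ol P\otimes T)$ with terms $\Sigma(P\otimes T)\otimes\bigwedge^iF$. These have good filtrations by (G1) and (S3). Starting from the left end, (G1) shows that the image of every differential has a good filtration, as does the final cokernel. The resolution therefore stays exact under $\Hom_H(K,-)$, by (G2). Finally, $\Hom_H(K,\Sigma(A\otimes T))=\Hom_H(B,A)$ for every $A$.
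\end{proof}

We now attach a test module to each simple $G$-module.

\begin{definition}\label{def:B}
Write a dominant weight $\mu$ uniquely as $\mu=\sigma+p\xi$, where $0\le\sigma_i-\sigma_{i+1}\le p-1$ for all $i<n$, and $\xi$ is dominant with $\xi_n=0$. An index $0<r<n$ is a \emph{break} of $\mu$ if $\xi_r>\xi_{r+1}$. For $0\le r\le n$, set
\[D_r(\mu)=|w_0\sigma+p\xi|_r=\sum_{i=1}^r(\sigma_{n+1-i}+p\xi_i).\]
The weight $\tau=(p-1)\rho-\sigma$ is dominant, and we define
\[B(\mu)=\St\otimes\Delta(\xi)^{[1]}\otimes\nabla(\tau)^*=\Delta(\mu+\tau)\otimes\nabla(\tau)^*.\]
\end{definition}

The highest weight of $B(\mu)$ is $(p-1)(\rho-w_0\rho)+w_0\sigma+p\xi$. Its top level with respect to $r$ is therefore
\begin{equation}\label{eq:toplevel}
D_r(\mu)+r(n-r)(p-1).
\end{equation}

\begin{example}\label{ex:mu}
Let $n=4$, $p=7$, and $\mu=(12,10,2,0)$. Then $\sigma=(5,3,2,0)$ and $\xi=(1,1,0,0)$, so the only break is $2$. We have $w_0\sigma+p\xi=(7,9,3,5)$, and
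\[(D_0(\mu),\ldots,D_4(\mu))=(0,7,16,19,24).\]
\end{example}

The assumption on the characteristic enters only through the following result.

\begin{proposition}\label{prop:lift}
Suppose $p\geq2n-2$. Let $F$ be a direct sum of $n$ modules, each isomorphic to $W$ or $W^*$, and let $P=\Sym F$. For every surjection of $G$-modules $\ol P\to L(\mu)$, there is a map $B(\mu)\to P$ such that the composite
\[B(\mu)\longrightarrow P\longrightarrow\ol P\longrightarrow L(\mu)\]
is nonzero.
\end{proposition}

\begin{proof}
Let $A=\Sigma(\ol P\otimes\nabla(\tau))$, which has a good filtration by Lemma~\ref{lem:koszul}. If $\nabla(\zeta)$ is one of its factors, then $(p-1)\rho+p\zeta$ is a weight of $\ol P\otimes\nabla(\tau)$, by (S1). The difference between the first and last coordinates is at most $n(p-1)$ for a weight of $\ol P$, and at most $(n-1)(p-1)$ for a weight of $\nabla(\tau)$. Thus $p(\zeta_1-\zeta_n)\le n(p-1)$, and so $\zeta_1-\zeta_n\le n-1$. It follows that
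\[\langle\zeta+\rho,\beta^\vee\rangle\le2n-2\le p\]
for all roots $\beta$. By (G4) and (G2), $A$ is semisimple.

The surjection $A\to\Sigma(L(\mu)\otimes\nabla(\tau))$ therefore splits. Applying $\Hom_G(\Delta(\xi),-)$, we see that
\[\Hom_G(B(\mu),\ol P)\longrightarrow\Hom_G(B(\mu),L(\mu))=(L(\mu)\otimes\nabla(\tau))^U_{\mu+\tau}\]
is surjective. The target is nonzero, since it contains the product of the highest weight vectors. By Lemma~\ref{lem:koszul}, every map $B(\mu)\to\ol P$ lifts to $P$.
\end{proof}

If the surjection factors through one homogeneous component of $\ol P$, for a grading preserved by $G$, then we may take the image of $B(\mu)$ to lie in the corresponding component of $P$.

\section{Straightening modulo Frobenius}\label{sec:straighten}

\subsection{A variety of complexes}\label{subsec:complexes}

Fix $0<r<n$ and $s=n-r$. Let
\[P=\bk[x_{ic},y_{jc}:1\le i\le r<j\le n,\ 1\le c\le n],\]
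with $\deg x_{ic}=(1,0)$ and $\deg y_{jc}=(0,1)$. The group $G$ acts so that each row of $(x_{ic})$ spans a copy of $W$, and each row of $(y_{jc})$ spans a copy of $W^*$. The elements $z_{ij}=\sum_cx_{ic}y_{jc}$ are invariant. Set
\[C=P/(z_{ij}:i\le r<j).\]
Let $P'\subset P$ be the subring generated by the $r^2$ variables $x_{ic}$ with $c\le r$ and the $s^2$ variables $y_{jc}$ with $c>r$. We include a proof of the following classical facts about $C$; compare \cite{DS}.

\begin{lemma}\label{lem:C}
For $a,b\geq0$, the module $C_{(a,b)}$ has a good filtration in which every factor $\nabla(\lambda)$ satisfies $|\lambda|_r=a$. Moreover, $C_{(a,b)}[a]=P'_{(a,b)}$.
\end{lemma}

\begin{proof}
Consider the part of the zero locus of the $z_{ij}$ on which $(x_{ic})$ has rank $k$. Its codimension is $(r-k)(n-k)+sk$. This is at least $rs$, with equality only for $k=r$. Hence the $z_{ij}$ form a regular sequence, and the locus with $k=r$ is dense in $\operatorname{Spec}C$. As a scheme, that locus is a vector bundle over the space of matrices of rank $r$. So $C$ is Cohen--Macaulay and generically reduced with irreducible spectrum, and it is therefore a domain. The Koszul complex on the $z_{ij}$ and (G1) show that $C_{(a,b)}$ has a good filtration.

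Let $0\neq f\in C_{(a,b)}$ be $U$-invariant of weight $\lambda$. It is nonzero at some point where the left $r\times r$ block of $(x_{ic})$ is invertible. The group $U$ adds multiples of earlier columns of $(x_{ic})$ to later ones, so we may assume that $x_{ic}=0$ at this point for all $c>r$. The equations $z_{ij}=0$ then force $y_{jc}=0$ for $c\le r$. Thus a representative of $f$ of weight $\lambda$ involves a monomial of $P'_{(a,b)}$, and so $|\lambda|_r=a$.

Finally, a monomial of bidegree $(a,b)$ has level at most $a$, with equality exactly when it lies in $P'$. The multiples of the $z_{ij}$ in this bidegree have level at most $a-1$. This proves the last statement.
\end{proof}

Part (2) of the next result is our straightening rule. Its proof shows that a map of extremal level and large degree can be rewritten in terms of $p$th powers.

\begin{proposition}\label{prop:straighten}
Suppose $p\geq2n-2$, and let $L(\mu)$ be a quotient of $\ol C_{(a,b)}$.
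\begin{enumerate}
\item We have $a\le D_r(\mu)+rs(p-1)$.
\item If equality holds and $r$ is a break of $\mu$, then $a\le r^2(p-1)$ and $b\le s^2(p-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=B(\mu)$, with $\xi$ and $\tau$ as in Definition~\ref{def:B}. By Proposition~\ref{prop:lift}, there is a map $f:B\to C_{(a,b)}$ whose composite to $\ol C_{(a,b)}$ is nonzero. By Lemmas~\ref{lem:level} and \ref{lem:C}, the top level of $B$ is at least $a$. In view of \eqref{eq:toplevel}, this proves (1).

Now assume the hypotheses of (2), and suppose that $a>r^2(p-1)$ or $b>s^2(p-1)$. Then $\ol{P'}_{(a,b)}=0$. We have
\[B[a]=B^{\tp}=\Delta_M((p-1)\rho)\otimes\Delta_M(\xi)^{[1]}\otimes\Delta_M(-w_0\tau),\]
which is a test module for $M$. The map $f$ restricts to $f^{\tp}:B^{\tp}\to P'_{(a,b)}$.

Let $Z$ run over the spans of the $n$ rows of variables of $P$, so that $P'=\Sym(\bigoplus_ZZ^{\tp})$. Put $(a_Z,b_Z)=(a-p,b)$ for a row of $x$'s, and $(a_Z,b_Z)=(a,b-p)$ for a row of $y$'s. Multiplication by $p$th powers gives maps
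\[m_Z:C_{(a_Z,b_Z)}\otimes Z^{[1]}\longrightarrow C_{(a,b)},\]
where components with a negative degree are zero. Since $\ol{P'}_{(a,b)}=0$, Lemma~\ref{lem:koszul} for $M$ provides $M$-equivariant maps
\[g_Z:B^{\tp}\longrightarrow P'_{(a_Z,b_Z)}\otimes(Z^{\tp})^{[1]}\qquad\text{with}\qquad f^{\tp}=\sum_Zm_Z\circ g_Z.\]

We claim that each $g_Z$ extends to a $G$-equivariant map $\widetilde g_Z:B\to C_{(a_Z,b_Z)}\otimes Z^{[1]}$. Since $r$ is a break, we may take $K$ as in Lemma~\ref{lem:pieri}. The test module
\[B'=\St\otimes K^{[1]}\otimes\nabla(\tau)^*\]
is a quotient of $B\otimes(Z^*)^{[1]}$. The quotient map identifies $B^{\tp}\otimes((Z^{\tp})^*)^{[1]}$ with $(B')^{\tp}$, which therefore has level $a_Z$. So $g_Z$ can be viewed as a map
\[(B')^{\tp}\longrightarrow P'_{(a_Z,b_Z)}=C_{(a_Z,b_Z)}[a_Z].\]
By Lemmas~\ref{lem:level} and \ref{lem:C}, this extends to a $G$-equivariant map $B'\to C_{(a_Z,b_Z)}$. Compose with $B\otimes(Z^*)^{[1]}\to B'$, and let $\widetilde g_Z$ be the adjoint of the composite. Since $\widetilde g_Z$ preserves levels, it sends $B^{\tp}$ into $P'_{(a_Z,b_Z)}\otimes(Z^{\tp})^{[1]}$. By construction it agrees with $g_Z$ there, which proves the claim.

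The maps $f$ and $\sum_Zm_Z\circ\widetilde g_Z$ agree on $B[a]$, so they are equal by Lemma~\ref{lem:level}. The composite of $f$ to $\ol C_{(a,b)}$ is then zero, a contradiction.
\end{proof}

\subsection{Square matrices}

Let $S=\bk[x_{ic}:1\le i,c\le n]=\Sym(V\otimes W)$, where $V$ is a second copy of $\bk^n$. The group $\GL(V)$ acts on the row index $i$, and $G=\GL(W)$ acts on the column index $c$. The matrix units in the Lie algebra of $\GL(V)$ act on $S$ and on $\ol S$ by the derivations
\[e_{ij}=\sum_cx_{ic}\partial_{jc},\qquad\text{where }\partial_{jc}=\partial/\partial x_{jc}.\]
The following Fourier transform relates $\ol S$ to the ring $\ol C$ of \S\ref{subsec:complexes}.

\begin{lemma}\label{lem:fourier}
For $0<r<n$, there is an isomorphism of $G$-modules
\[\ol C\otimes(\det W)^{s(p-1)}\cong\ol S\Big/\sum_{i\le r<j}e_{ij}\ol S.\]
It takes the component of bidegree $(a,b)$ to the component of degree $a$ in the first $r$ rows and degree $sn(p-1)-b$ in the last $s$ rows.
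\end{lemma}

\begin{proof}
Let $\Pi=\prod_{j>r}\prod_cx_{jc}^{p-1}$. It spans the socle of the truncated polynomial ring on the last $s$ rows, and $G$ acts on this line by $(\det W)^{s(p-1)}$. The operators $\partial_{jc}$ commute, have zero $p$th powers, and transform under $G$ like the $y_{jc}$. We thus have an equivariant map
\[\ol P\otimes\bk\Pi\longrightarrow\ol S,\qquad u(x)\,v(y)\otimes\Pi\longmapsto u(x)\cdot v(\partial)\Pi.\]
Since $(p-1)!\neq0$ in $\bk$, it matches the two monomial bases up to nonzero scalars, so it is an isomorphism. It turns multiplication by $z_{ij}$ into $e_{ij}$, and the result follows by taking quotients.
\end{proof}

\begin{theorem}\label{thm:head}
Suppose $p\geq2n-2$, and let $L(\mu)\boxtimes L(\mu')$ be a simple quotient of the $(\GL(V)\times\GL(W))$-module $\ol S_d$. Then $\mu=\mu'$. Moreover, for every break $r$ of $\mu$,
\begin{equation}\label{eq:break}
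D_r(\mu)\le r^2(p-1)\qquad\text{and}\qquad D_r(\mu)\le d-r(n-r)(p-1).
\end{equation}
\end{theorem}

\begin{proof}
Write $\mu=\sigma+p\xi$ as in Definition~\ref{def:B}. By Steinberg's tensor product theorem \cite[II.3.17]{Jan}, $L(\mu)=L(\sigma)\otimes L(\xi)^{[1]}$. Let $\ell:L(\mu)\to\bk$ be the tensor product of the projection onto the \emph{lowest} weight space of $L(\sigma)$ with the projection onto the \emph{highest} weight space of $L(\xi)^{[1]}$. The Lie algebra acts trivially on $L(\xi)^{[1]}$, and $e_{ij}$ raises weights in $L(\sigma)$ for $i<j$. Hence $\ell$ vanishes on $e_{ij}L(\mu)$ for all $i<j$.

Composing the quotient map with $\ell\otimes1$ gives a surjection of $G$-modules $\ol S_d\to L(\mu')$. It vanishes on $e_{ij}\ol S_d$ for $i<j$, and on all monomials whose vector of row degrees differs from $w_0\sigma+p\xi$. Fix $0<r<n$, and let $\mu''=\mu'-s(p-1)(1,\ldots,1)$. By Lemma~\ref{lem:fourier}, $L(\mu'')$ is a quotient of $\ol C_{(a,b)}$, where
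\[a=D_r(\mu),\qquad b=sn(p-1)-d+D_r(\mu).\]
The weights $\mu''$ and $\mu'$ have the same breaks, and $D_r(\mu'')+rs(p-1)=D_r(\mu')$. Proposition~\ref{prop:straighten}(1) therefore gives
\[D_r(\mu)\le D_r(\mu').\]

Transposing the matrix shows that $L(\mu')\boxtimes L(\mu)$ is also a quotient of $\ol S_d$, so the opposite inequality holds as well. Since $D_n(\mu)=d=D_n(\mu')$, we have $D_r(\mu)=D_r(\mu')$ for all $r$. Writing $\mu'=\sigma'+p\xi'$, this says that $w_0\sigma+p\xi=w_0\sigma'+p\xi'$. Reducing modulo $p$ shows that $\sigma$ and $\sigma'$ have the same consecutive differences. Then so do $\xi$ and $\xi'$, and hence $\xi=\xi'$ and $\mu=\mu'$.

We have also shown that equality holds in Proposition~\ref{prop:straighten}(1) for every $r$. If $r$ is a break, part (2) gives $a\le r^2(p-1)$ and $b\le s^2(p-1)$. These are the inequalities \eqref{eq:break}.
\end{proof}

\begin{example}
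For the weight in Example~\ref{ex:mu}, we have $d=24$ and $D_2(\mu)=16$. The second inequality in \eqref{eq:break} would read $16\le0$. So $L(\mu)\boxtimes L(\mu)$ is not a quotient of $\ol S$.
\end{example}

\section{Proofs of the main results and future directions}\label{sec:main}

\subsection{Determinantal rings}\label{subsec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The invariant $v_R(q)$ cannot increase on passing to a graded quotient ring. Setting all but $t$ rows of $X$ equal to zero maps $R$ onto a polynomial ring in $tn$ variables. Hence $v_R(q)\geq tn(q-1)$.

Likewise, $R$ is a quotient of the corresponding ring for an $n\times n$ matrix. For the upper bound we may thus assume that $R=S/I_{t+1}$. By Lemma~\ref{lem:iterate}, it suffices to show that $\ol R_d\neq0$ implies $d\le tn(p-1)$.

Choose a simple $(\GL(V)\times\GL(W))$-quotient of $\ol R_d$. It is a quotient of $\ol S_d$, so by Theorem~\ref{thm:head} it has the form $L(\mu)\boxtimes L(\mu)$. Write $\mu=\sigma+p\xi$ and $D_r=D_r(\mu)$. In particular, $L(\mu)$ is a quotient of $\ol R_d$ as a $G$-module. Proposition~\ref{prop:lift}, applied to $S=\Sym(W^{\oplus n})$, gives a nonzero map $B(\mu)\to R_d$.

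By classical standard monomial theory \cite{DEP}, $R_d$ has a good filtration whose factors $\nabla(\lambda)$ are indexed by partitions of $d$ with at most $t$ parts. All of these satisfy $|\lambda|_t=d$. Lemma~\ref{lem:level} and \eqref{eq:toplevel}, with $r=t$, now give
\begin{equation}\label{eq:rank}
d\le D_t+t(n-t)(p-1).
\end{equation}

Let $i<j$ be the consecutive elements of $\{0,n\}\cup\{\text{breaks of }\mu\}$ with $i\le t<j$. By \eqref{eq:break}, together with $D_0=0$ and $D_n=d$, we have
\begin{equation}\label{eq:ends}
D_i\le i^2(p-1),\qquad D_j\le d-j(n-j)(p-1).
\end{equation}
Since $\xi_{i+1}=\cdots=\xi_j$, the differences $D_r-D_{r-1}=\sigma_{n+1-r}+p\xi_r$ are weakly increasing for $i<r\le j$. So $D_r$ is a convex function of $r$ on $[i,j]$. With $\theta=(t-i)/(j-i)$, which lies in $[0,1)$, we get
\[D_t\le(1-\theta)D_i+\theta D_j.\]
Combining this with \eqref{eq:rank} and \eqref{eq:ends} yields
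\begin{align*}
(1-\theta)\,\frac{d}{p-1}&\le t(n-t)+(1-\theta)i^2-\theta j(n-j)\\
&=(1-\theta)\big(in+(t-i)(j-i)\big).
\end{align*}
The equality uses $t=(1-\theta)i+\theta j$ and $(1-\theta)i^2+\theta j^2-t^2=\theta(1-\theta)(j-i)^2$. Since $j-i\le n$, we conclude that
\[\frac{d}{p-1}\le in+(t-i)n=tn.\qedhere\]
\end{proof}

\begin{example}
The smallest case with $2\le t\le m-2$ is given by the $3\times3$ minors of a $4\times4$ matrix. This ring has dimension $12$. For $p\geq7$, we obtain $v_R(q)=8(q-1)$ and $c(R)=8$.
\end{example}

\subsection{Grassmannians}\label{subsec:gr}

For Grassmannians, multiplication by a single $q$th power accounts for all the highest weight vectors that we need. The argument applies to any group, so we give it in that generality.

Let $H$ be simple and simply connected. Fix a simple root $\alpha$ with fundamental weight $\omega$. Let $Q$ be the corresponding maximal parabolic subgroup containing the negative Borel subgroup, and let $M$ now denote its Levi factor. The homogeneous coordinate ring of $Y=H/Q$ is
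\[R=\bigoplus_{d\geq0}H^0(Y,\mathcal O(d))=\bigoplus_{d\geq0}\nabla(d\omega).\]
It is a standard graded domain, and $Y$ is Frobenius split \cite[Theorems 2.2.5 and 3.1.2]{BK}. The canonical bundle of $Y$ is $\mathcal O(-\iota)$, where $\iota$ is the Fano index. Let $h_\alpha$ be the maximum of $\langle\rho,\beta^\vee\rangle$ over the roots $\beta$ in the Weyl group orbit of $\alpha$.

\begin{theorem}\label{thm:GP}
For every $p$ and every $q=p^e$,
\[\iota(q-1)\le v_R(q)\le(h_\alpha+1)(q-1).\]
\end{theorem}

\begin{proof}
The lower bound is a standard consequence of Frobenius splitting. Dualizing the split injection $\mathcal O\to F^e_*\mathcal O$ gives a split surjection $F^e_*\mathcal O(\iota(q-1))\to\mathcal O$. On global sections, this is a nonzero functional on $R_{\iota(q-1)}$. It vanishes on $x^qR_{\iota(q-1)-q}$ for each $x\in R_1$, because on that subspace it factors through $H^0(Y,\mathcal O(-1))=0$.

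For the upper bound, let $d>(h_\alpha+1)(q-1)$, so that $d-q\geq h_\alpha(q-1)$. Suppose that $A=(R/\fm^{[q]})_d$ is nonzero, and let $\mu$ be a maximal weight of $A$. Choose a dominant weight $\tau$, with all coefficients in the fundamental weights at most $q-1$, such that $\mu+\tau=(q-1)\rho+q\xi$ with $\xi$ dominant. Put $T=\nabla(\tau)$. Then $(A\otimes T)^U_{\mu+\tau}\neq0$, so $\Sigma(A\otimes T)\neq0$ by (S1) and (S2).

Every weight $\gamma$ of $T$ lies in the convex hull of the Weyl group orbit of $\tau$. Hence
\begin{equation}\label{eq:gamma}
\langle\gamma,\alpha^\vee\rangle\geq-h_\alpha(q-1).
\end{equation}
Filter $T$ by the coefficient of $\alpha$ in $\tau-\gamma$, and refine the filtration using (G1). This gives a filtration of $T$ by $Q$-submodules, with factors $\nabla_M(\gamma_1),\ldots,\nabla_M(\gamma_N)$. If $j\geq h_\alpha(q-1)$, then every $j\omega+\gamma_k$ is dominant for $H$, by \eqref{eq:gamma}. By the tensor identity and Kempf's vanishing theorem \cite[I.3.6, II.4.5]{Jan}, the module
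\[R_j\otimes T=\operatorname{ind}_Q^H(j\omega\otimes T)\]
then has a good filtration with factors $\nabla(j\omega+\gamma_k)$. So $\dim(R_j\otimes T)^U=N$ for all such $j$.

Let $\delta\in R_1$ be a highest weight vector. Multiplication by $\delta^q$ is an injection
\[(R_{d-q}\otimes T)^U\longrightarrow(R_d\otimes T)^U\]
between spaces of dimension $N$, so it is bijective. The multiplication map
\[R_{d-q}\otimes R_1^{[e]}\otimes T\longrightarrow R_d\otimes T\]
is thus surjective on $U$-invariants. By (S1) and (S2), the same is true of the induced map
\[\Sigma(R_{d-q}\otimes T)\otimes R_1\longrightarrow\Sigma(R_d\otimes T).\]
Both sides have good filtrations, so this map is surjective by Lemma~\ref{lem:onto}. Its cokernel is $\Sigma(A\otimes T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
For $\mathrm{Gr}(t,n)$, we have $\iota=n$ and $h_\alpha=n-1$, so the two bounds in Theorem~\ref{thm:GP} agree. If $Y$ is any cominuscule variety, then $\alpha$ is a long root, and both $h_\alpha+1$ and $\iota$ equal the dual Coxeter number of $H$.
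\end{proof}

\subsection{Small characteristic}

We have not determined $c(\bk[X]/I_{t+1})$ when $2\le t\le m-2$ and $p<2n-2$. For these primes, the module $A$ in the proof of Proposition~\ref{prop:lift} may fail to be semisimple, so our argument does not show that $B(\mu)$ detects a simple quotient $L(\mu)$. The threshold is independent of $p$ for $t=1$, for $t=m-1$, and for Grassmannians. It is natural to ask whether Theorem~\ref{thm:det} also holds for all $p$.

\subsection{Symmetric and skew-symmetric matrices}

The thresholds of the symmetric determinant and of the Pfaffian hypersurface are computed in \cite{BRRS}. The case $t=2$ of Theorem~\ref{thm:gr} covers the $4\times4$ Pfaffians of a skew-symmetric matrix of any size. Our proof of Theorem~\ref{thm:head} uses separate groups acting on rows and columns, so other ranks in these two families would require a substitute for that step.

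\end{document}
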